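\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ez}{\mathcal{EZ}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Concave Gauges and $\ez$-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\cz$-structure, $\ez$-structure, boundary, graph of groups}

\begin{abstract}
Bestvina's $\cz$-structures, and the equivariant $\ez$-structures of Farrell
and Lafont, axiomatize the boundaries of CAT(0) and hyperbolic groups.
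Guilbault, Moran and Schreve proved that graphs of closed nonpositively curved
Riemannian $n$-manifolds have fundamental groups with $\cz$-structures, and
with $\ez$-structures when the manifolds are negatively curved or flat. We give
a short proof of both theorems which is the same in every dimension and uses no
topological rigidity, Hilbert cube manifolds or compressing homeomorphisms. It
also gives $\cz$-structures when the vertex spaces are locally CAT(0) complexes
or manifolds.
\end{abstract}
\maketitle

\section{Introduction}

The visual compactification of a proper CAT(0) space can be contracted along
geodesics, and this contraction leaves the boundary at once. If a group acts
geometrically on the space, then the translates of a compact set shrink as they
approach the boundary. Bestvina \cite{Bes} turned these properties into a
definition, which we state in the form due to Dranishnikov \cite{Dra}.

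\begin{definition}\label{d:z}
A \emph{$\cz$-structure} on a group $G$ consists of a space $\ol X$ and a
closed subset $Z$, with complement $X$, such that:
\begin{enumerate}
\item $\ol X$ is a compact absolute retract;
\item some homotopy of $\ol X$ starts at the identity and has image in $X$ at
all later times;
\item $G$ acts properly and cocompactly on $X$, preserving a proper metric;
\item (\emph{nullity}) if $K\subset X$ is compact and $\mathcal U$ is an open
cover of $\ol X$, then for all but finitely many $g\in G$ some member of
$\mathcal U$ contains $gK$.
\end{enumerate}
It is an \emph{$\ez$-structure} \cite{FL} if the action extends to $\ol X$.
\end{definition}

By a \emph{graph of closed nonpositively curved Riemannian $n$-manifolds} we
mean a finite connected graph of groups whose vertex and edge groups are
fundamental groups of such manifolds, with $n$ fixed. Each edge group then has
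finite index in the adjacent vertex groups, since a noncompact connected
$n$-manifold has no mod $2$ homology in degree $n$. For $n=1$ one gets the
generalized Baumslag--Solitar groups. Our purpose is to give a simple proof of
the following two theorems of Guilbault, Moran and Schreve \cite{GMS}.

\begin{Theorem}\label{t:one}
If $G$ is the fundamental group of a graph of closed nonpositively curved
Riemannian $n$-manifolds, then $G$ admits a $\cz$-structure.
\end{Theorem}

\begin{Theorem}\label{t:two}
If the manifolds are negatively curved or flat, then $G$ admits an
$\ez$-structure.
\end{Theorem}

Let $T$ be the Bass--Serre tree, let $H$ be a vertex group, and let $Y$ be the
universal cover of the corresponding manifold. The proof in \cite{GMS} first
makes $G$ act on $T\times Y$. This requires the Farrell--Jones rigidity theorem
\cite{FJ}; in dimension four it requires instead the vanishing of Whitehead
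groups and an extra Hilbert cube factor. The action may stretch compact sets in
the $Y$-direction. Following the treatment of Baumslag--Solitar groups by
Guilbault, Moran and Tirel \cite{GMT}, this is repaired by conjugating with a
homeomorphism that compresses $Y$.

We omit both steps. We let $G$ act on the universal cover $X$ of an ordinary
graph of spaces, and compare $X$ with $T\times Y$ using maps that are only
$H$-equivariant. These maps are built one cell at a time. Since $H$ acts
cocompactly over each ball in $T$, their errors are bounded over each ball, and
that is the only estimate we need. We then measure distances in $Y$ through a
concave function, chosen to grow so slowly that the errors become negligible at
infinity. One lemma to this effect (Lemma \ref{l:gauge}) gives the contraction,
the nullity condition and the extension of the action. As $Y$ is never
compressed, it need not be a manifold; see Theorem \ref{t:graphs}.

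Several ingredients come from earlier work. Tirel \cite{Tir} compactified
products by joins using a modified slope. Pulling a boundary back along a
homotopy equivalence is Bestvina's boundary swapping \cite{Bes}, developed
further in \cite{GM}. The closest precedent is the work of Guilbault, Healy and
Pietsch \cite{GHP} on groups $H\rtimes\mathbb Z$, where $T$ is a line. Building
on \cite[Example 3.1]{Bes} and \cite{Gui}, they compare a mapping telescope
with a product and adapt the slope to the distortion. The use of an extra
logarithm to make the action extend appears in \cite{GMT,GMS}. What we add is
the treatment of all locally finite trees at once by $H$-equivariance, and the
reduction of the slope estimates to concavity. No result of these papers is used
in our proofs.

\section{Boundaries of CAT(0) spaces and their products}\label{s:cat0}

Let $Y$ be a proper CAT(0) space with basepoint $y_0$, and write
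$|y|=d(y_0,y)$. Its visual compactification $\ol Y=Y\cup\partial Y$ is compact
and metrizable. For $r\ge0$, let $\pi_r$ be the projection of $\ol Y$ onto the
closed $r$-ball about $y_0$ along geodesics from $y_0$. Then $\pi_r(b)$ is
continuous in $(r,b)$, each $\pi_r$ is $1$-Lipschitz on $Y$, and $b_i\to b$ in
$\ol Y$ if and only if $\pi_r(b_i)\to\pi_r(b)$ for every $r$. See
\cite[II.2, II.8]{BH}.

\begin{lemma}\label{l:cat0}
Suppose that $b_i\in\ol Y$ and $b_i\to b\in\partial Y$.
\begin{enumerate}
\item If $r_i\to\infty$, then $\pi_{r_i}(b_i)\to b$.
\item If $b_i,y_i\in Y$ and $d(b_i,y_i)=o(|b_i|)$, then $y_i\to b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\pi_r\pi_{r_i}=\pi_r$ once $r_i\ge r$. For (2), let
$m_i=\min(|b_i|,|y_i|)$, so that $m_i/|b_i|\to1$. Once $m_i>r$, convexity of
the metric gives
\[
d(\pi_rb_i,\pi_ry_i)\le\frac r{m_i}\,d(\pi_{m_i}b_i,\pi_{m_i}y_i)
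\le\frac r{m_i}\,d(b_i,y_i)\longrightarrow0.\qedhere
\]
\end{proof}

Let $T$ be a second proper CAT(0) space, with basepoint $t_0$ and the same
notation. Put $W=T\times Y$. Throughout, the coordinates of points
$w,w',w_i,\dots$ of $W$ are written $(t,y)$, $(t',y')$, $(t_i,y_i),\dots$.

The join $\ol T*\ol Y$ is the compact metrizable space of triples
$[a,b,\theta]$ with $a\in\ol T$, $b\in\ol Y$ and $\theta\in[0,1]$, where $b$ is
forgotten if $\theta=0$ and $a$ is forgotten if $\theta=1$. Thus
$[a_i,b_i,\theta_i]\to[a,b,\theta]$ exactly when
\begin{equation}\label{e:conv}
\theta_i\to\theta,\qquad a_i\to a\ \text{ if }\theta<1,\qquad
b_i\to b\ \text{ if }\theta>0.
\end{equation}
Let $Z=\partial T*\partial Y$ be the closed subset on which $a\in\partial T$ if
$\theta<1$, and $b\in\partial Y$ if $\theta>0$. (Either boundary may be empty.)

\begin{definition}
A \emph{gauge} is a function $\lambda=\log(1+\mu)$, where $\mu$ is a concave
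homeomorphism of $[0,\infty)$.
\end{definition}

A gauge is itself a concave homeomorphism of $[0,\infty)$. For
$0<\epsilon\le1\le L$, concavity of $\lambda$ and $\mu$ gives
\begin{equation}\label{e:gauge}
\lambda(r+r')\le\lambda(r)+\lambda(r'),\qquad
\epsilon\lambda(r)\le\lambda(\epsilon r),\qquad
\lambda(Lr)\le\lambda(r)+\log L.
\end{equation}
Given a gauge, define
\[
N(w)=1+|t|+\lambda(|y|),\qquad \theta(w)=\frac{\lambda(|y|)}{N(w)},\qquad
j(w)=[t,y,\theta(w)].
\]
The map $j$ is continuous and misses $Z$. It is injective, because $\theta(w)<1$
always and $\theta(w)=0$ only when $y=y_0$. If $w_i$ leaves every compact set,
then $N(w_i)\to\infty$, and every accumulation point of $j(w_i)$ lies in $Z$
because
\begin{equation}\label{e:N}
1+|t|=(1-\theta(w))N(w),\qquad \lambda(|y|)=\theta(w)N(w).
\end{equation}
So $j$ is a closed embedding of $W$ in the complement of $Z$. Identifying $W$
with its image, we obtain a compact metrizable space $\ol W=W\cup Z$. Setting
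$N=\infty$ on $Z$ extends $N$ continuously to $\ol W$.

The following observation will be used twice. If $N(w_i)\to\infty$, then
\begin{equation}\label{e:slope}
\bigl||t_i'|-|t_i|\bigr|+\bigl|\lambda(|y_i'|)-\lambda(|y_i|)\bigr|=o(N(w_i))
\quad\Longrightarrow\quad\theta(w_i')-\theta(w_i)\to0,
\end{equation}
since the hypothesis forces $N(w_i')/N(w_i)\to1$.

\begin{lemma}\label{l:contract}
For any gauge there is a map $c\colon\ol W\times[0,\infty)\to W$ such that
\begin{enumerate}
\item $c(\,\cdot\,,0)$ is constant, and $c(w,N(w))=w$ for all $w\in W$;
\item if $\xi_i\to z\in Z$, $\tau_i\to\infty$ and $\tau_i\le N(\xi_i)$, then
$c(\xi_i,\tau_i)\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula
\[
c([a,b,\theta],\tau)=\bigl(\pi_{(1-\theta)\tau}(a),\
\pi_{\lambda^{-1}(\theta\tau)}(b)\bigr)
\]
respects the identifications in the join, so it defines a continuous map. Part
(1) follows from \eqref{e:N}. For (2), write $\xi_i=[a_i,b_i,\theta_i]$,
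$z=[a,b,\theta]$ and $w_i=c(\xi_i,\tau_i)$. Then
\[
(1-\theta_i)\tau_i-1\le|t_i|\le(1-\theta_i)\tau_i,\qquad
\lambda(|y_i|)=\theta_i\tau_i.
\]
This is clear if $\xi_i\in Z$, and follows from \eqref{e:N} and
$\tau_i\le N(\xi_i)$ if $\xi_i\in W$. Hence $\tau_i\le N(w_i)\le\tau_i+1$, and
so $\theta(w_i)\to\theta$. By Lemma \ref{l:cat0}(1), $t_i\to a$ if $\theta<1$,
and $y_i\to b$ if $\theta>0$. Now apply \eqref{e:conv}.
\end{proof}

\section{$\cz$-structures and controlled sets}\label{s:z}

We keep the notation of Section \ref{s:cat0}. The next definition describes the
errors that a gauge can absorb.

\begin{definition}
A set $E$ of pairs $(w,w')\in W\times W$ is \emph{controlled} if $d(t,t')$ is
bounded on $E$ and, for every $R$, the distance $d(y,y')$ is bounded on the part
of $E$ where $|t|\le R$.
\end{definition}

\begin{lemma}\label{l:gauge}
Given controlled sets $E_1,E_2,\dots$, there is a gauge with the following
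property. If $(w_i,w_i')$ is a sequence in one of the sets $E_m$ and
$w_i\to z\in Z$, then $w_i'\to z$.
\end{lemma}

\begin{proof}
Choose numbers $1\le\psi(1)\le\psi(2)\le\cdots$ so that $d(y,y')\le\psi(R)$ for
all pairs in $E_1\cup\dots\cup E_R$ with $|t|\le R$. Let $\Psi$ be the piecewise
linear function with $\Psi(0)=0$ and slope $\psi(R)$ on $[R-1,R]$. It is a
convex homeomorphism of $[0,\infty)$ with $\Psi(R)\ge\psi(R)$. So
$\lambda=\log(1+\Psi^{-1})$ is a gauge, and $\lambda(\psi(R))\le\log(1+R)$.

Let $(w_i,w_i')\in E_m$ and $w_i\to z=[a,b,\theta]\in Z$. Taking
$R=m+\lceil|t_i|\rceil$ gives
\begin{equation}\label{e:small}
\lambda(d(y_i,y_i'))\le\log(m+2+|t_i|)=o(N(w_i)).
\end{equation}
Since $\lambda$ is increasing and subadditive, the left side is at least
$|\lambda(|y_i'|)-\lambda(|y_i|)|$. Also $d(t_i,t_i')$ is bounded, so
$\theta(w_i')\to\theta$ by \eqref{e:slope}.

If $\theta<1$, then $t_i\to a$, and so $t_i'\to a$ by Lemma \ref{l:cat0}(2). If
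$\theta>0$, then $y_i\to b$ and $\lambda(|y_i|)/N(w_i)\to\theta>0$. For each
$\epsilon\in(0,1]$, \eqref{e:small} and \eqref{e:gauge} then show that
eventually
\[
\lambda(d(y_i,y_i'))\le\epsilon\lambda(|y_i|)\le\lambda(\epsilon|y_i|).
\]
Thus $d(y_i,y_i')=o(|y_i|)$, and $y_i'\to b$ by Lemma \ref{l:cat0}(2). By
\eqref{e:conv}, $w_i'\to z$.
\end{proof}

We need two facts from general topology. Hanner's theorem \cite{Han} says that a
compact metric space is an absolute neighborhood retract (ANR) if, for every
$\epsilon>0$, its identity map is $\epsilon$-homotopic to a map that factors
through an ANR. Second, a proper action on a locally compact, $\sigma$-compact,
metrizable space preserves a compatible proper metric \cite{AMN}.

\begin{Theorem}\label{t:z}
Let a countable group $G$ act properly and cocompactly on a locally compact
separable metrizable ANR $X$. Suppose there are a proper map $f\colon X\to W$, a
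map $s\colon W\to X$, and a homotopy $k\colon X\times[0,1]\to X$ from $sf$ to
$\id_X$, for which the following sets are controlled:
\begin{enumerate}
\item[(a)] $\{(w,fs(w)):w\in W\}$;
\item[(b)] $\{(f(x),fk(x,u)):x\in X,\ u\in[0,1]\}$;
\item[(c)] $\{(f(gx),f(gx')):g\in G,\ x,x'\in K\}$, for each compact
$K\subset X$.
\end{enumerate}
Then $G$ has a $\cz$-structure $(X\cup Z,Z)$ with $Z=\partial T*\partial Y$.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{l:gauge} to the sets (a) and (b) and to the sets (c) for a
compact exhaustion of $X$. Its conclusion then holds for every set in (c).

Let $X^+=X\cup\{\infty\}$ be the one-point compactification. Topologize
$\ol X=X\sqcup Z$ as the union of the graph of $f$ and $\{\infty\}\times Z$ in
$X^+\times\ol W$. This union is closed because $f$ is proper, so $\ol X$ is
compact and metrizable. The map $f$ extends continuously to $\ol X$ by the
identity on $Z$, and for $x_i\in X$ and $z\in Z$,
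\[
x_i\to z\quad\Longleftrightarrow\quad f(x_i)\to z.
\]

Put $\nu=N\circ f\colon\ol X\to[1,\infty]$, and define
$F\colon\ol X\times[0,\infty]\to\ol X$ by
\[
F(\xi,\tau)=
\begin{cases}
s\bigl(c(f(\xi),\tau)\bigr)&\text{if }\tau\le\nu(\xi)\text{ and }\tau<\infty,\\
k\bigl(\xi,\min\{\tau-\nu(\xi),1\}\bigr)&\text{if }\nu(\xi)\le\tau<\infty,\\
\xi&\text{if }\tau=\infty.
\end{cases}
\]
The second case occurs only for $\xi\in X$. The first two formulas both give
$sf(\xi)$ when $\tau=\nu(\xi)$, so $F$ is continuous on $\ol X\times[0,\infty)$.
It is continuous at the points of $X\times\{\infty\}$, since $F(x,\tau)=x$ for
$\tau\ge\nu(x)+1$.

Now let $(\xi_i,\tau_i)\to(z,\infty)$ with $z\in Z$. To show that
$F(\xi_i,\tau_i)\to z$, we may assume that the same formula applies for all $i$.
In the first case, $w_i=c(f(\xi_i),\tau_i)$ tends to $z$ by Lemma
\ref{l:contract}; by (a), so does $fs(w_i)$, and hence so does $s(w_i)$. In the
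second case, $f(\xi_i)\to z$, so $fF(\xi_i,\tau_i)\to z$ by (b). The third case
is trivial. Thus $F$ is continuous.

Run backwards from $\tau=\infty$, the homotopy $F$ verifies Definition
\ref{d:z}(2). For large finite $\tau$ the map $F(\,\cdot\,,\tau)$ factors
through $X$ and is $\epsilon$-homotopic to the identity, so $\ol X$ is an ANR.
Since $F(\,\cdot\,,0)$ is constant, $\ol X$ is contractible, and hence an
absolute retract. The invariant metric is supplied by \cite{AMN}.

Finally, suppose that nullity fails for $K$ and $\mathcal U$. Choose distinct
elements $g_i$ such that no member of $\mathcal U$ contains $g_iK$, and fix
$x\in K$. By properness we may pass to a subsequence with $g_ix\to z\in Z$. Take
$U\in\mathcal U$ containing $z$, and $x_i\in K$ with $g_ix_i\notin U$. By (c),
$g_ix_i\to z$, which is a contradiction.
\end{proof}

\section{$\ez$-structures}

Call a map $Y\to Y'$ between proper CAT(0) spaces \emph{extendable} if it
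extends to a continuous map $\ol Y\to\ol{Y'}$ taking $\partial Y$ into
$\partial Y'$. We use the same name for the extension. Isometries are
extendable.

\begin{Theorem}\label{t:ez}
In the situation of Theorem \ref{t:z}, suppose that for each $g\in G$ there are
an isometry $\gamma_g$ of $T$ and an extendable quasi-isometry $\phi_g$ of $Y$
such that, with $\Phi_g=\gamma_g\times\phi_g$, the set
\begin{enumerate}
\item[(d)] $\{(\Phi_gf(x),f(gx)):x\in X\}$
\end{enumerate}
is controlled. Then the $\cz$-structure can be chosen to be an $\ez$-structure.
\end{Theorem}

\begin{proof}
Include the countably many sets (d) when choosing the gauge. Fix $g$, and define
a continuous map $\ol g\colon Z\to Z$ by
$\ol g[a,b,\theta]=[\gamma_ga,\phi_gb,\theta]$.

Choose $L\ge1$ with $|\phi_gy|\le L|y|+L$ and $|y|\le L|\phi_gy|+L$ for all $y$.
By \eqref{e:gauge},
\[
\bigl|\lambda(|\phi_gy|)-\lambda(|y|)\bigr|\le\log L+\lambda(L),
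\qquad\text{and also}\qquad
\bigl||\gamma_gt|-|t|\bigr|\le|\gamma_gt_0|.
\]
So \eqref{e:slope} and \eqref{e:conv} show that $w_i\to z\in Z$ implies
$\Phi_g(w_i)\to\ol gz$. If now $x_i\in X$ and $x_i\to z$, then
$\Phi_gf(x_i)\to\ol gz$. By (d), $f(gx_i)\to\ol gz$, that is, $gx_i\to\ol gz$.
Hence $\ol g$ extends $g$ continuously to $\ol X$. Since $X$ is dense in
$\ol X$, these extensions satisfy the identities of a group action.
\end{proof}

\section{Graphs of aspherical complexes}\label{s:graphs}

We now check the hypotheses of Theorems \ref{t:z} and \ref{t:ez} for graphs of
groups.

\begin{Theorem}\label{t:graphs}
Let $G$ be the fundamental group of a finite connected graph of groups, with
Bass--Serre tree $T$. Suppose that each vertex group has a finite classifying
space, and that each edge group has finite index in the adjacent vertex groups.
Suppose that one vertex group $H$ is the fundamental group of a finite CW
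complex with a locally CAT(0) metric, and let $Y$ be its universal cover.
\begin{enumerate}
\item The group $G$ has a $\cz$-structure with boundary $\partial T*\partial Y$.
\item It has an $\ez$-structure with this boundary if, for each $g\in G$, there
are a finite index subgroup $H_g$ of $H\cap g^{-1}Hg$ and an extendable map
$\phi_g\colon Y\to Y$ with
\begin{equation}\label{e:equiv}
\phi_g(hy)=(ghg^{-1})\,\phi_g(y)\qquad(h\in H_g,\ y\in Y).
\end{equation}
\end{enumerate}
\end{Theorem}

We use the standard graph of spaces \cite{SW}. Put a finite aspherical complex
at each vertex, using $Y/H$ for $H$. For each edge, take the finite cover of one
adjacent vertex complex that corresponds to the edge group, and attach its
product with $[0,1]$ by cellular maps inducing the two edge monomorphisms. The
result is a finite complex with fundamental group $G$. Its universal cover $X$
is a locally finite CW complex, hence an ANR, and there is a $G$-map
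$p\colon X\to T$ sending each open cell into a vertex or an open edge.

For a vertex or closed edge $\sigma$ of $T$, put $X_\sigma=p^{-1}(\sigma)$. This
is the universal cover of a vertex complex, or a double mapping cylinder of maps
between contractible complexes. So $X_\sigma$ is contractible. Its stabilizer
$G_\sigma$ acts on it cocompactly, by the finite index hypothesis.

The same hypothesis makes $T$ locally finite. Give its edges length $1$, and let
$t_0$ be the vertex with stabilizer $H$ and $X_{t_0}=Y$. Let $B_R$ be the closed
ball of integer radius $R$ about $t_0$, and put $X(R)=p^{-1}(B_R)$. By local
finiteness, the stabilizers of any two cells of $T$ are commensurable. Since
$X(R)$ is a finite union of sets $X_\sigma$, it follows that
\begin{equation}\label{e:cocompact}
\text{every finite index subgroup of $H$ acts cocompactly on $X(R)$ and on
$B_R\times Y$.}
\end{equation}

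For $t\in T$, let $\sigma(t)$ be the smallest vertex or closed edge containing
$t$. Given $\alpha\colon A\to T$, say that a map $\beta$ from a subset of $A$ to
$X$ \emph{lies over} $\alpha$ if $p\beta(a)\in\sigma(\alpha(a))$ for all $a$ in
its domain. In that case $d(p\beta(a),\alpha(a))\le1$. The next lemma is the
usual carrier argument.

\begin{lemma}\label{l:carrier}
Let $A$ be a free $H$-CW complex, and let $\alpha\colon A\to T$ be an $H$-map
sending each open cell into a vertex or an open edge. Then any $H$-map $\beta$
from an invariant subcomplex of $A$ to $X$ that lies over $\alpha$ extends to an
$H$-map $A\to X$ that lies over $\alpha$.
\end{lemma}

\begin{proof}
Induct on skeleta. On an open cell $\Delta$, the function $\sigma(\alpha(a))$
has a constant value $\sigma$. Then $\alpha$ maps the boundary of $\Delta$ into
$\sigma$, so $\beta$ maps it into the contractible space $X_\sigma$. Extend
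$\beta$ over $\Delta$ with values in $X_\sigma$. Do this for one cell in each
orbit, and translate by $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
Since $H$ acts freely on $X$ and $Y$ is contractible, induction on skeleta gives
an $H$-map $q\colon X\to Y$. Let $H$ act diagonally on $W=T\times Y$, and put
$f=(p,q)\colon X\to W$. By Lemma \ref{l:carrier}, there is an $H$-map
$s\colon W\to X$ lying over the projection to $T$. Both $sf$ and $\id_X$ lie
over $p$. So the lemma, applied to $X\times[0,1]$ and its two ends, gives an
$H$-homotopy $k$ from $sf$ to $\id_X$ lying over $(x,u)\mapsto p(x)$.

Fix $R$, and write $X(R)=HC$ with $C$ compact. A compact subset of $Y$ meets
only finitely many $H$-translates of $q(C)$. Hence $q$ is proper on each $X(R)$,
and $f$ is proper.

In the sets (a) and (b) of Theorem \ref{t:z}, the distances in $T$ are at most
$1$. The distances in $Y$ are
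\[
d\bigl(y,qs(t,y)\bigr)\qquad\text{and}\qquad d\bigl(q(x),qk(x,u)\bigr).
\]
These functions are continuous and $H$-invariant. By \eqref{e:cocompact}, they
are bounded on $B_R\times Y$ and on $X(R)\times[0,1]$, respectively.

In the set (c), the distances in $T$ are at most $\diam p(K)$. If $gK$ meets
$X(R)$, then $g=hg'$, where $h\in H$ and $g'$ is one of the finitely many
elements for which $g'K$ meets $C$. So $\diam q(gK)=\diam q(g'K)$ takes only
finitely many values for such $g$. Thus (a), (b) and (c) are controlled, and
Theorem \ref{t:z} proves (1).

For (2), let $\gamma_g$ be the action of $g$ on $T$. The groups $H_g$ and
$gH_gg^{-1}$ have finite index in $H$, so both act geometrically on $Y$. By
\eqref{e:equiv} and the \v{S}varc--Milnor lemma \cite[I.8.19]{BH}, the
continuous map $\phi_g$ is a quasi-isometry. In the set (d) of Theorem
\ref{t:ez}, the two points of each pair have the same $T$-coordinate $gp(x)$,
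and their distance in $Y$ is
\[
d\bigl(\phi_gq(x),q(gx)\bigr).
\]
Replacing $x$ by $hx$, with $h\in H_g$, moves both arguments by the isometry
$ghg^{-1}\in H$. So this continuous function is $H_g$-invariant, and by
\eqref{e:cocompact} it is bounded on $X(R+|gt_0|)$. That set contains every $x$
with $|gp(x)|\le R$. Thus (d) is controlled, and Theorem \ref{t:ez} applies.
\end{proof}

\begin{remark}\label{r:noCW}
The cell structure on $Y$ was used only to construct $s$, and it can be avoided.
Suppose that $H$ acts freely and geometrically on a proper CAT(0) space $Y$, and
use any finite classifying space for $H$ in building $X$. Since
$X_{t_0}\to X_{t_0}/H$ is a universal principal $H$-bundle, there is an $H$-map
$\beta\colon Y\to X_{t_0}$ \cite{Dol}. Apply Lemma \ref{l:carrier} to
$T\times X_{t_0}$, and precompose with $\id\times\beta$ to get $s$. The rest of
the proof is unchanged. Closed topological manifolds have the homotopy type of
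finite complexes \cite{Wes}, so Theorem \ref{t:graphs} applies to graphs of
closed locally CAT(0) $n$-manifolds, triangulable or not.
\end{remark}

\section{Graphs of nonpositively curved Riemannian $n$-manifolds}

\begin{proof}[Proof of Theorem \ref{t:one}]
A closed nonpositively curved Riemannian manifold is triangulable, locally
CAT(0) and aspherical. So Theorem \ref{t:graphs}(1) applies, and the boundary is
$\partial T*S^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
We produce the maps $\phi_g$ required by Theorem \ref{t:graphs}(2).

Suppose first that $Y/H$ is negatively curved. Take $H_g=H\cap g^{-1}Hg$, and
put $\phi_g(y)=q(gy)$ for $y\in Y=X_{t_0}$. This map is continuous and satisfies
\eqref{e:equiv}, so, as above, it is a quasi-isometry. The space $Y$ is Gromov
hyperbolic, and $\ol Y$ is its Gromov compactification. A continuous
quasi-isometry of a proper geodesic hyperbolic space extends continuously to
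this compactification and preserves the boundary; see \cite[III.H.3]{BH} or
\cite[Chapter 7]{GH}. So $\phi_g$ is extendable.

Suppose next that $Y/H$ is flat, so that $Y=\rr^n$. By Bieberbach's first
theorem \cite{Szc}, the translations in $H$ form a lattice $\Lambda$ of finite
index in $H$. Take $H_g=\Lambda\cap g^{-1}\Lambda g$. Conjugation by $g$ is an
isomorphism between the finite index sublattices $H_g$ and $gH_gg^{-1}$ of
$\Lambda$. Let $\phi_g$ be its linear extension to $\rr^n$. This satisfies
\eqref{e:equiv}, and it extends to the sphere at infinity by
$v\mapsto\phi_g(v)/|\phi_g(v)|$.
\end{proof}

There is also a conditional statement in \cite[Theorem 7.1]{GMS}, which we
recover as follows.

\begin{corollary}\label{c:lifts}
Let $G$ be as in Theorem \ref{t:one}. Suppose that for each edge $e$ there are
extendable $G_e$-equivariant maps, in both directions, between the universal
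covers of the two adjacent vertex manifolds. Then $G$ admits an
$\ez$-structure.
\end{corollary}

\begin{proof}
Build $X$ from the vertex manifolds, so that $G$ permutes the spaces $X_v$
isometrically. Translating the given maps yields an extendable
$G_\sigma$-equivariant map $X_v\to X_{v'}$ for each edge $\sigma=[v,v']$ of $T$.
Compose these along the geodesic from $gt_0$ to $t_0$. The result is an
extendable map $\rho\colon X_{gt_0}\to Y$, equivariant under the pointwise
stabilizer $P$ of that geodesic. Since $P$ has finite index in both $H$ and
$gHg^{-1}$, Theorem \ref{t:graphs}(2) applies with $H_g=g^{-1}Pg$ and
$\phi_g(y)=\rho(gy)$.
\end{proof}

In \cite{GMS}, each edge space covers both adjacent vertex spaces, and the lifts
of the coverings are assumed to extend to homeomorphisms of visual
compactifications. Composing one lift with the inverse of the other gives the
maps in Corollary \ref{c:lifts}. If the spaces have a Hilbert cube factor,
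compose also with the inclusion of a slice and the projection.

\section{An open question}

Guilbault, Moran and Schreve ask whether their theorems persist for vertex
spaces that are locally CAT(0) manifolds or nonpositively curved finite
complexes \cite[Section 9]{GMS}. For $\cz$-structures, Theorem \ref{t:graphs}
and Remark \ref{r:noCW} give a positive answer. For $\ez$-structures, our
argument requires the maps $\phi_g$ to extend to $\partial Y$, and it leaves the
general case of their question open, even for Riemannian manifolds.

\begin{question}
Does every group $G$ as in Theorem \ref{t:graphs} admit an $\ez$-structure?
\end{question}

\end{document}
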